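\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PR}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{ques}{Question}
\newtheorem{remark}{Remark}

\title{\textbf{One logarithm is left: tight bounds for list-decoding through random operations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudra and Wootters showed that when a random row operation with independent symbols is applied to a code of size $N$, the worst list of $L$ codewords is not much worse than the worst list fixed in advance. Their error term is governed by the quantity $L\log N\log^5L$. We determine the correct error term.
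\begin{enumerate}
\item We replace $\log^5L$ by $\log L$, for every code and every alphabet, and we improve the bound further when the error term dominates.
\item We prove a matching lower bound. In particular, the last logarithm cannot be removed, even for random sampling of coordinates.
\item We show that the logarithm does disappear for codes of large distance. As a consequence, over a fixed alphabet, a random folding of any code of constant distance and rate $c\eps$ is list-decodable from a $1-\eps$ fraction of errors with list size $O(1/\eps)$. This answers a question of Rudra and Wootters, with a rate that is optimal up to a constant factor.
\end{enumerate}
The upper bounds come from revealing the worst list gradually and charging all stages to the entropy of a single codeword.
\end{abstract}

\section{Introduction}
A code of length $n$ and size $N$ can be written as an $n\times N$ matrix with one column for each codeword. Many constructions start from a code $\cC_0$ and build the rows of a new code $\cC$ by selecting, adding or grouping the rows of $\cC_0$. This paper asks how well $\cC$ corrects errors when these choices are random and $\cC_0$ has no algebraic structure.

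\paragraph{List decoding.}
A code is list-decodable~\cite{Eli57,Woz58} if no word agrees well with many codewords. We use the average-radius version of this notion. It asks for an upper bound on $\cM$, the largest total agreement between one word and $L$ codewords of $\cC$. When $\cC$ is random, there is a simpler quantity $\cE$, obtained by choosing the $L$ messages before the code is drawn and then taking the expectation. Always $\cE\le\EE\cM$, and $\cE$ can often be estimated from the distance of $\cC_0$.

\paragraph{Random operations.}
The framework of Rudra and Wootters~\cite[Section 3]{RW15} rests on the following theorem, whose proof comes from~\cite{Woo13,RW14}. If the rows of $\cC$ are independent, then
\begin{equation}\label{eq:rw}
\EE\cM\le \cE+\sqrt{\cE Y_0}+Y_0,\qquad Y_0=CL\log N\log^5L .
\end{equation}
For binary alphabets they have a separate bound, $\cE+CL\sqrt{n\ln N}$, which we do not try to improve.

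Much sharper results have since been obtained for special codes. They include results for randomly punctured Reed-Solomon codes~\cite{BGM23,GZ23,AGL24}, for puncturings of linear codes of low bias or nearly optimal distance~\cite{GM22}, and for random linear codes~\cite{GLS26}. All of these use linearity. Ferber, Kwan and Sauermann~\cite{FKS22} handle puncturings of arbitrary codes, but to reach radius $1-\eps$ they need relative distance $1-2^{-\Omega(1/\eps^2)}$. To our knowledge, \eqref{eq:rw} has remained the best bound in its generality.

\subsection{Our contributions and applications}

\subsubsection{The cost of a random row operation.}
The factor $\log^5L$ in \eqref{eq:rw} is lost from the rate of the codes that the theorem produces. Since there is no such loss for binary codes, one might hope to avoid it in general.

\begin{ques}\label{q:main}
Does \eqref{eq:rw} hold with $Y_0=CL\log N$? If not, what is the right error term?
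\end{ques}

\paragraph{Our results.}
The answer to the first part is no. With $Y=L\ln(eN/L)\ln L$, the worst case of $\EE\cM-\cE$ has order
\[ \sqrt{\cE Y}+\frac{Y}{\ln^2(2+Y/\cE)} . \]
The upper bound (Theorem~\ref{thm:main}) holds for all parameters. The lower bound (Theorem~\ref{thm:lower}) holds throughout the range $L^{-\beta}\le Y/\cE\le L^{\beta}$, for any fixed $\beta<1$.

\subsubsection{Codes of large distance, and the folding operation.}
Folding groups the coordinates of a code into blocks of size $t$, and it takes Reed-Solomon codes to list-decoding capacity~\cite{GR08}. Rudra and Wootters asked whether it helps every code.

\begin{ques}[\cite{RW15}]\label{q:fold}
Can every code of constant distance and rate $c\eps$ be folded, with $t$ depending only on $\eps$, so that it becomes list-decodable from a $1-\eps$ fraction of errors?
\end{ques}

They proved a version of this for independent, possibly overlapping blocks, for $q$-ary codes of rate $O(\eps/(t\log q\log^5(1/\eps)))$. They left the case of a random partition open.

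\paragraph{Our results.}
Theorem~\ref{thm:fold} shows that a random partition works for every $q$-ary code of relative distance $\delta_0$ and rate at most $c\delta_0\eps/\ln q$, with $t=O(\log(1/\eps)/\delta_0)$ and list size $O(1/\eps)$. The dependence of the rate on $\eps$, $\delta_0$ and $q$ is optimal. We derive this from Theorem~\ref{thm:sep}, which also shows that $O(\log N/\eps)$ random coordinates of any code of relative distance $1-c\eps^2$ suffice for radius $1-\eps$ and list size $O(1/\eps)$. The corresponding result of~\cite{RW14} needs $\log^5(1/\eps)$ times as many coordinates.

\subsubsection{Techniques}
We keep the outer structure of the proof in~\cite{RW14}, which symmetrizes and then solves an inequality for $\EE\cM$. We replace its chaining argument by one whose partitions are built from entropy increments, in the spirit of the regularity and correlation-rounding arguments of~\cite{Tao06,RT12}. The closest use of an entropy potential that we know is the recent work of Burstein, Iosevich and Krause~\cite{BIK26}, which saves a logarithm in the restricted isometry property of subsampled Fourier matrices. Our lower bound adapts Feldman's device of taking a maximum over a random subset~\cite{Fel16}. The proof of Theorem~\ref{thm:sep} combines multiplicative weights~\cite{AHK12} with the idea from~\cite{FKS22} that a few coordinates of a bad list should predict the others.

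\subsection{Organization}
Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:overview} states the two main theorems and outlines their proofs. Section~\ref{sec:gen} proves the upper bound, using two lemmas whose proofs are in Appendix~\ref{app:missing}. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:open} lists what remains open. The lower bound is proved in Appendix~\ref{app:lower}.

\section{Set-up}\label{sec:setup}
Let $\cC_0$ be a code with $N\ge2$ codewords and length $n_0$. A \emph{row} is a map $r:\cC_0\to\Sigma$ into a finite alphabet. A \emph{random row operation} is a random tuple $f=(r_1,\ldots,r_n)$ of rows. It produces the code $\cC=f(\cC_0)$, whose codewords $f(c)=(r_1(c),\ldots,r_n(c))$ are indexed by $c\in\cC_0$. The operation has \emph{independent symbols} if $r_1,\ldots,r_n$ are independent. We use two examples from~\cite{RW15}.
\begin{enumerate}
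\item \emph{Random sampling:} each $r_j$ reads an independent uniformly random coordinate of $\cC_0$.
\item \emph{Random $t$-wise folding:} $(S_1,\ldots,S_n)$ is a uniformly random ordered partition of $[n_0]$ into $n=n_0/t$ blocks of size $t$, and $r_j(c)=(c_i)_{i\in S_j}$. These rows are not independent.
\end{enumerate}

For $\Lambda\subseteq\cC_0$, the \emph{plurality} of a row is $\pl_r(\Lambda)=\max_{a\in\Sigma}|\Lambda\cap r^{-1}(a)|$, and we write $\pl_j$ for $\pl_{r_j}$. If $\agr$ counts the positions where two words agree, then
\[ \max_{z\in\Sigma^n}\sum_{c\in\Lambda}\agr(f(c),z)=\sum_{j=1}^n\pl_j(\Lambda). \]
For a list size $2\le L\le N$, define
\[ \cM=\max_{|\Lambda|=L}\sum_{j=1}^n\pl_j(\Lambda),\qquad
\cE=\max_{|\Lambda|=L}\EE\sum_{j=1}^n\pl_j(\Lambda),\qquad
D=\ln\frac{eN}{L},\qquad Y=LD\ln L. \]
Note that $n\le\cE\le\EE\cM\le nL$.

\begin{definition}
The code $\cC$ is $(\rho,L)$-average-radius list-decodable if $\cM\le(1-\rho)nL$.
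\end{definition}

We will sometimes shrink the alphabet. If $h:\Sigma\to[q]$ is uniformly random and $|\Lambda|=L$, then
\begin{equation}\label{eq:hash}
\pl_r(\Lambda)\le\pl_{h\circ r}(\Lambda)\qquad\text{and}\qquad \EE_h\pl_{h\circ r}(\Lambda)\le\pl_r(\Lambda)+L/\sqrt q .
\end{equation}
To see the second inequality, put $p=\pl_r(\Lambda)$ and $b=\pl_{h\circ r}(\Lambda)$. At least $b(b-p)\ge(b-p)^2$ ordered pairs in $\Lambda$ are separated by $r$ and merged by $h$, while the expected number of such pairs is at most $L^2/q$.

Entropy $H$, mutual information $I$ and relative entropy $\KL$ use natural logarithms. For $y,m\ge0$ let $\varphi(y,m)=y\ln(y/m)-y+m$, with the usual conventions at zero. This function increases as $y$ moves away from $m$, and the inequality $\ln x\ge1-1/x$ at $x=\sqrt{y/m}$ gives
\begin{equation}\label{eq:phi}
\varphi(y,m)\ge(\sqrt y-\sqrt m)^2 .
\end{equation}
By data processing, $\KL(\mu\|\nu)\ge\varphi(\mu(S),\nu(S))$ for all distributions $\mu,\nu$ and sets $S$. The letter $C$ denotes an absolute constant that may change from line to line, and $x_+=\max\{x,0\}$.

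\section{Overview of Our Techniques}\label{sec:overview}

\paragraph{The upper bound.} Our main result is the following strengthening of \eqref{eq:rw}.

\begin{theorem}\label{thm:main}
For every code $\cC_0$ of size $N$, every random row operation with independent symbols, and every $2\le L\le N$,
\[ \EE\cM\le\cE+C\sqrt{\cE Y}+\frac{CY}{\ln^2(2+Y/\cE)},\qquad\text{where } Y=L\ln(eN/L)\ln L . \]
\end{theorem}

The theorem also holds for rows drawn uniformly without replacement, as in random puncturing. Indeed, passing to draws with replacement leaves $\cE$ unchanged and does not decrease $\EE\cM$ \cite[Appendix C]{RW15}.

The proof in~\cite{RW14} approximates the worst list by sublists of size $2^k$, and pays about $2^k\ln N$ to describe the sublist at each of $\log L$ scales. We treat the worst list as a random variable. At scale $k$ we reveal a fact about it only if the entropy of that fact is at most $2^k$ times the information that it gives about a random member of the list. That information totals at most $\ln(N/L)$, so all the scales share one budget.

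When nothing more is worth revealing at scale $k$, each symbol frequency concentrates as well as it would for $2^k$ independent codewords. We then have to take a maximum over the symbols of a row. We do this once, for the sum of the squared increments over all scales. As a result, the logarithm from the maximum is added to the number of scales and does not multiply it.

\paragraph{The lower bound.} Both error terms in Theorem~\ref{thm:main} have the right order.

\begin{theorem}\label{thm:lower}
For every $0<\beta<1$ there is a $c_\beta>0$ such that the following holds for all sufficiently large $L$ and all $\kappa\in[L^{-\beta},L^{\beta}]$. There are codes $\cC_0$ of arbitrarily large size $N$ over an alphabet of size $L^4$, and lengths $n$, for which random sampling satisfies $c_\beta\kappa\le Y/\cE\le\kappa/c_\beta$ and
\[ \EE\cM\ge\cE+c_\beta\sqrt{\cE Y}+\frac{c_\beta Y}{\ln^2(2+Y/\cE)} . \]
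\end{theorem}

Taking $\kappa=1$ shows that \eqref{eq:rw} fails for any $Y_0=o(L\log N\log L)$. Taking $\kappa=\ln L$ shows that even the weaker bound $\EE\cM\le C(\cE+L\ln N)$ fails.

The construction begins with a random $q$-ary code. A row reads one coordinate, keeps a random set of its symbols, and gives a private symbol to every codeword whose symbol was not kept. A list fixed in advance can favor one symbol in each coordinate, but that symbol is seldom kept. A list chosen afterwards can favor a symbol that was kept by all the rows reading that coordinate. Such a symbol exists even when there are about $\log q$ of these rows, and this is the source of the logarithm.

\section{General Results}\label{sec:gen}
In this section we prove Theorem~\ref{thm:main}. We first collect three lemmas, and then treat moderate and large deviations separately.

\subsection{Revealing a list gradually}
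The first lemma is a standard substitute for the union bound; see for example~\cite{RZ16}.

\begin{lemma}\label{lem:dv}
Let $U$ be a function of a random variable $\omega$, taking finitely many values. Suppose that for each value $u$ we have a function $g_u$ with $\EE e^{g_u(\omega)}\le1$. Then $\EE g_U(\omega)\le H(U)$.
\end{lemma}
\begin{proof}
Let $p$ be the distribution of $U$. By Jensen's inequality,
\[ \EE g_U(\omega)-H(U)=\EE\ln\big(p(U)e^{g_U(\omega)}\big)\le\ln\EE\sum_up(u)e^{g_u(\omega)}\le0. \qedhere \]
\end{proof}

For the next two lemmas, $\Lambda$ is a random $L$-subset of $\cC_0$ with an arbitrary distribution, and $K\ge1$ is an integer with $H(\Lambda)\le2^KD$. Since $\ln\binom NL\le LD$, we may always take $K=\lceil\log_2L\rceil$.

\begin{lemma}\label{lem:reveal}
There are functions $U_0,\ldots,U_K$ of $\Lambda$, each determining the previous ones and with $U_K=\Lambda$, that have the following properties. Write $m_k(S)=\EE[\,|\Lambda\cap S|/L\mid U_k]$ for $S\subseteq\cC_0$.
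\begin{enumerate}
\item $\sum_{k=0}^K2^{-k}H(U_k)\le4D$.
\item Let $k<l\le K$ and condition on a value of $U_k$. For every $S\subseteq\cC_0$ and $y\ge m_k(S)$,
\[ \PR{m_l(S)\ge y\mid U_k}\le\exp\big(1-2^k\varphi(y,m_k(S))\big). \]
The same bound holds for $\PR{m_l(S)\le y\mid U_k}$ when $0\le y\le m_k(S)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:row}
Let $U_0,\ldots,U_K$ be as in Lemma~\ref{lem:reveal}. Fix a row $r:\cC_0\to\Sigma$, and let $X=\pl_r(\Lambda)/L$ and $q=\min\{|\Sigma|,4L^2\}$. Then
\[ \sum_{k=0}^{K-1}2^k\,\EE\Var(X\mid U_k)\le C(K+\ln q)\,\EE X . \]
\end{lemma}

Lemmas~\ref{lem:reveal} and~\ref{lem:row} are proved in Appendix~\ref{app:missing}.

\subsection{Moderate deviations}

\begin{proposition}\label{prop:mod}
Under the hypotheses of Theorem~\ref{thm:main}, $\EE\cM\le\cE+C\sqrt{\cE Y}+CY$.
\end{proposition}
\begin{proof}
Let $\sigma_1,\ldots,\sigma_n$ be independent uniform signs. By symmetrization,
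\begin{equation}\label{eq:sym}
\EE\cM-\cE\le\EE\max_{|\Lambda|=L}\sum_j\big(\pl_j(\Lambda)-\EE\pl_j(\Lambda)\big)\le2L\,\EE_f\Gamma(f),
\end{equation}
where $\Gamma(f)=\EE_\sigma\max_{|\Lambda|=L}\sum_j\sigma_j\pl_j(\Lambda)/L$.

Fix $f$, so that only the signs are random, and let $\Lambda=\Lambda(\sigma)$ attain the maximum in $\Gamma(f)$. Apply Lemma~\ref{lem:reveal} to $\Lambda$ with $K=\lceil\log_2L\rceil$. Put $X_j=\pl_j(\Lambda)/L$, and define
\[ d_{j,0}=\EE[X_j\mid U_0]-\EE X_j,\qquad d_{j,k}=\EE[X_j\mid U_k]-\EE[X_j\mid U_{k-1}]\quad(1\le k\le K). \]
Then $\Gamma(f)=\sum_k\EE\sum_j\sigma_jd_{j,k}$, and $d_{j,k}$ is a function of $U_k$. For fixed real numbers $s$ and $d_j$ we have $\EE\exp(s\sum_j\sigma_jd_j-\frac{s^2}2\sum_jd_j^2)\le1$. We may therefore apply Lemma~\ref{lem:dv} to $U_k$, with $s=\lambda2^k$ for any $\lambda>0$. Summing over $k$ gives
\[ \Gamma(f)\le\frac1\lambda\sum_{k=0}^K2^{-k}H(U_k)+\frac\lambda2\sum_j\sum_{k=0}^K2^k\,\EE d_{j,k}^2 . \]
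Now $\EE d_{j,0}^2\le\EE X_j^2\le\EE X_j$ and $\EE d_{j,k+1}^2\le\EE\Var(X_j\mid U_k)$. By Lemma~\ref{lem:row}, the inner sum is at most $C\ln L\cdot\EE X_j$. Since $\sum_jX_j\le\cM/L$, we get
\[ \Gamma(f)\le\frac{4D}\lambda+\frac{C\lambda\cM\ln L}{L}. \]
Optimizing over $\lambda$ gives $L\Gamma(f)\le C\sqrt{Y\cM}$. By \eqref{eq:sym} and Jensen's inequality, $\EE\cM\le\cE+C\sqrt{Y\,\EE\cM}$. Hence $\sqrt{\EE\cM}\le\sqrt\cE+C\sqrt Y$, and squaring proves the proposition.
\end{proof}

\begin{remark}[Very long lists]\label{rem:long}
In Proposition~\ref{prop:mod}, the factor $\ln L$ in $Y$ can be replaced by $\ln(2+n/D)$. First compose the rows with independent random maps to $\lceil(2+n/D)^2\rceil$ symbols. By \eqref{eq:hash}, this does not decrease $\cM$ and increases $\cE$ by at most $LD$. Then note that $H(\Lambda(\sigma))\le n$, so the proof works with $K=\lceil\log_2(2+n/D)\rceil$.
\end{remark}

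\subsection{Large deviations}

\begin{proposition}\label{prop:large}
Under the hypotheses of Theorem~\ref{thm:main}, if $\kappa:=Y/\cE\ge e^9$, then $\EE\cM\le CY/\ln^2\kappa$.
\end{proposition}
\begin{proof}
If $\kappa\ge L^2$, then $\cM\le nL\le L\cE\le Y/\sqrt\kappa$ and we are done. So assume that $\kappa<L^2$, and set
\[ B=\lfloor\kappa\rfloor,\qquad W=B^{1/4}\ge e^2,\qquad \theta=\frac{160\ln L}{\ln B}\ge2,\qquad y_k=\theta2^{-k}. \]

Draw $B$ independent copies $r_{j,1},\ldots,r_{j,B}$ of each row, and let $\cM^+$ be the value of $\cM$ for all $nB$ rows together. For these rows the parameter $\cE$ becomes $B\cE\le Y$, so Proposition~\ref{prop:mod} gives $\EE\cM^+\le CY$. If $b_1,\ldots,b_n\in[B]$ are independent and uniform, then $(r_{j,b_j})_j$ has the same distribution as $f$.

Fix the $nB$ rows, so that only $b=(b_j)$ is random. Let $\Lambda=\Lambda(b)$ attain $\cM$ for the selected rows, and apply Lemma~\ref{lem:reveal} with $K=\lceil\log_2L\rceil$. For $i\in[n]\times[B]$, put
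\[ X_i=\pl_{r_i}(\Lambda)/L,\qquad Z_{i,k}=\max_a m_k(r_i^{-1}(a)). \]
Then $Z_{i,k}\le\EE[X_i\mid U_k]$ and $Z_{i,K}=X_i$. Let $\tau_i$ be the first $k<K$ with $Z_{i,k}\ge y_k/W$, or $K$ if there is none. Define
\[ w_i=2\min\{y_{\tau_i},\,WZ_{i,\tau_i}\}. \]

We first show that $X_i$ rarely exceeds $w_i$. If $X_i>w_i$, then $X_i>2y_{\tau_i}$, so $\tau_i\ge1$. With $k=\tau_i-1$, we then have $X_i>y_k$ and $Z_{i,k}<y_k/W$. For a fixed $k<K$, on the event $Z_{i,k}<y_k/W$, Lemma~\ref{lem:reveal} gives
\[ \PR{X_i\ge y_k\mid U_k}\le\sum_a e\left(\frac{e\,m_k(r_i^{-1}(a))}{y_k}\right)^{\theta}
\le\frac{e^2}{y_k}\left(\frac eW\right)^{\theta-1}\le e^2L\,W^{-\theta/4}=e^2L^{-9}. \]
There are at most $L$ values of $k$, so $\PR{X_i>w_i}\le L^{-4}$. Since $X_i\le1$ and $B\le L^2$,
\begin{equation}\label{eq:select}
\frac{\EE_b\cM}L=\EE\sum_jX_{j,b_j}\le\EE\sum_jw_{j,b_j}+\frac n{L^2}.
\end{equation}

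Next, let $w_i^{(k)}=w_i\mathbf 1_{\tau_i=k}$. This is a function of $U_k$ with values in $[0,2y_k]$. For fixed numbers $x_i\in[0,1]$, the inequality $W^x\le1+Wx$ gives
\[ \EE_b\exp\Big(\ln W\sum_jx_{j,b_j}-\frac WB\sum_ix_i\Big)\le1 . \]
We apply Lemma~\ref{lem:dv} to $U_k$ with $x_i=w_i^{(k)}/(2y_k)$, multiply by $2y_k$, and sum over $k$:
\[ \ln W\cdot\EE\sum_jw_{j,b_j}\le\sum_{k=0}^K2y_kH(U_k)+\frac WB\sum_i\EE w_i\le8\theta D+\frac WB\sum_i\EE w_i . \]
The event $\tau_i=k$ is determined by $U_k$, so $\EE w_i\le2W\,\EE Z_{i,\tau_i}\le2W\,\EE X_i$. Also $\sum_iX_i\le\cM^+/L$. Substituting in \eqref{eq:select} and averaging over the $nB$ rows, we obtain
\[ \EE\cM\le\frac{CY}{\ln^2B}+\frac{\EE\cM^+}{\sqrt B}+\frac nL\le\frac{CY}{\ln^2\kappa}, \]
where the last step uses $\EE\cM^+\le CY$ and $n\le\cE=Y/\kappa$.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:mod} when $Y/\cE<e^9$, and from Proposition~\ref{prop:large} otherwise.

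\section{Applications}\label{sec:app}
We now give three results whose hypotheses concern only distance. The last one resolves Question~\ref{q:fold}.

\subsection{Random sampling over any alphabet}
The following corollary improves \cite[Corollary 1]{RW14} by a factor of $\log^4(1/\eps)$ in the length.

\begin{cor}\label{cor:sample}
Let $0<\eps<1$ and $L=\lceil\eps^{-2}\rceil$. Let $\cC_0$ be a $q$-ary code of size $N\ge L$ and relative distance at least $1-1/q-\eps^2$. If
\[ n\ge\frac{C\ln N\ln(2/\eps)}{\min\{\eps,q\eps^2\}}, \]
then with probability at least $1-1/N$, random sampling of $n$ rows gives a $(1-1/q-2\eps,L)$-average-radius list-decodable code.
\end{cor}
\begin{proof}
Fix $\Lambda$, and let $x_a$ be the fraction of $\Lambda$ with symbol $a$ in a random coordinate. The distance gives $\EE\sum_a(x_a-1/q)^2=\EE\sum_ax_a^2-1/q\le1/L+\eps^2$. Hence $\cE\le nL(1/q+\sqrt2\eps)$. By Theorem~\ref{thm:main}, the variable $Z=\cM/L$ has $\EE Z\le n(1/q+3\eps/2)$ when $C$ is large.

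Deleting a row decreases $Z$ by an amount in $[0,1]$, and these $n$ amounts sum to at most $Z$. Such a function of independent variables satisfies $\PR{Z\ge\EE Z+u}\le\exp(-u^2/(2\EE Z+2u/3))$ for $u>0$ \cite{BLM00}. Take $u=\eps n/2$.
\end{proof}

\subsection{Codes of large distance}
When collisions are rare, the obstruction in Theorem~\ref{thm:lower} goes away. To cover folding, we allow the rows to be dependent.

\begin{definition}
A random row operation is \emph{$\delta$-separating on an event $\cG$} if, for all $J\subset[n]$, $j\notin J$ and distinct $c,c'\in\cC_0$, the inequality
\[ \PR{r_j(c)=r_j(c')\mid (r_i)_{i\in J}}\le\delta \]
holds at every outcome in $\cG$.
\end{definition}

If $\cC_0$ has relative distance $1-\delta$, then random sampling is $\delta$-separating everywhere. Random puncturing to length $n\le n_0/2$ is $2\delta$-separating everywhere.

\begin{theorem}\label{thm:sep}
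Let $0<\eps\le1$ and $0<\delta\le(\eps/64)^2$. Suppose that $f$ is $\delta$-separating on $\cG$, and that
\[ n\ge\frac{128\ln N}{\eps\ln(\eps^2/\delta)} . \]
Then with probability at least $\mathbb P(\cG)-1/N$, every nonempty $\Lambda\subseteq\cC_0$ satisfies $\sum_j\pl_j(\Lambda)\le n(1+\eps|\Lambda|)$. In that case $f(\cC_0)$ is $(1-\eps-1/L,L)$-average-radius list-decodable for every $L$.
\end{theorem}
\begin{proof}
Let $\lambda=\eps/\sqrt\delta\ge64$, and choose $K$ with $\eps/4<2^{-K}\le\eps/2$. We will associate a record with each list, and show that all records are short.

\emph{Records.} Consider a finite sequence of triples $(k_i,j_i,a_i)$, consisting of a level $k_i\in\{0,\ldots,K\}$, a row index $j_i$ and a symbol $a_i$. We require the $j_i$ to be distinct and the pairs $(k_i,j_i)$ to increase lexicographically. Put $y_i=2^{-k_i}$.

Given the rows, let $\mu_0$ be the uniform distribution on $\cC_0$. At step $i$, let $T_i$ be the set $r_{j_i}^{-1}(a_i)$ with one element of largest $\mu_{i-1}$-weight removed, ties being broken by a fixed order. Set
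\[ \rho_i=\max\{1,\,y_i/\mu_{i-1}(T_i)\}, \]
and obtain $\mu_i$ by multiplying $\mu_{i-1}$ by $\rho_i$ on $T_i$ and normalizing. We call the sequence a \emph{record} if every $T_i$ is nonempty. All the $\mu_i$ then have full support.

\emph{Counting records.} If $T$ is a set $S$ with its heaviest element under $\mu$ removed, then
\[ \mu(T)^2\le\mu(S)\mu(T)\le\sum_{c\ne c'\in S}\mu(c)\mu(c'). \]
So, with the first $i-1$ triples and the pair $(k_i,j_i)$ fixed,
\begin{equation}\label{eq:step}
\sum_{a_i:\,T_i\ne\emptyset}\rho_i^{-2}\le4^{k_i}\sum_{c\ne c'}\mu_{i-1}(c)\mu_{i-1}(c')\,\mathbf 1_{r_{j_i}(c)=r_{j_i}(c')}.
\end{equation}
Fix all the pairs $(k_i,j_i)$. Let $\cG_i\supseteq\cG$ be the event that the separation inequality holds for $j=j_i$, $J=\{j_1,\ldots,j_{i-1}\}$ and all $c\ne c'$. Both $\cG_i$ and $\mu_{i-1}$ depend on $f$ only through the rows in $J$. On $\cG_i$, the expectation of \eqref{eq:step} given these rows is at most $\delta4^{k_i}$. We bound $\mathbf 1_\cG$ by $\prod_i\mathbf 1_{\cG_i}$ and integrate out the rows from last to first. Then we sum over the choices of pairs, in which each row is either unused or given a level. For each $k\le K$ this yields
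\[ \EE\Big[\mathbf 1_\cG\sum_{\substack{\text{records with}\\ \text{levels}\,\le\,k}}\ \prod_i\lambda\rho_i^{-2}\Big]
\le\Big(1+\lambda\delta\sum_{l\le k}4^l\Big)^n\le\exp\big(\tfrac43n\lambda\delta4^k\big). \]
Apply Markov's inequality with failure probability $(2N)^{-(k+1)}$. These probabilities sum to at most $1/N$. A prefix of a record is a record, so with probability at least $\mathbb P(\cG)-1/N$, every record satisfies
\[ \sum_{i:\,k_i\le k}(\ln\lambda-2\ln\rho_i)\le\tfrac43n\lambda\delta4^k+(k+1)\ln(2N)\qquad\text{for all }k\le K. \]
Assume that this happens. Multiply the $k$th inequality by $2^{-k-1}$ if $k<K$ and by $2^{-K}$ if $k=K$. The multipliers with $k\ge k_i$ sum to $y_i$, so adding the inequalities gives
\begin{equation}\label{eq:records}
\sum_iy_i(\ln\lambda-2\ln\rho_i)\le2n\lambda\delta2^K+2\ln(2N)\le8n\sqrt\delta+4\ln N .
\end{equation}

\emph{The record of a list.} Given $\Lambda$, let $e_j=(\pl_j(\Lambda)-1)/|\Lambda|$. Give each row with $e_j\ge2^{-K}$ the level $k$ with $2^{-k}\le e_j<2^{1-k}$, together with a symbol attaining the plurality. In lexicographic order these triples form a record, because $|T_i\cap\Lambda|\ge y_i|\Lambda|>0$.

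The potential $|\Lambda|^{-1}\sum_{c\in\Lambda}\ln(1/\mu_i(c))$ starts at $\ln N$ and stays nonnegative. The normalizing factor at step $i$ is at most $1+y_i$, so that step decreases the potential by at least $y_i(\ln\rho_i-1)$. Thus $\sum_iy_i\ln\rho_i\le\ln N+\sum_iy_i$. Together with \eqref{eq:records}, this gives
\[ (\ln\lambda-2)\sum_iy_i\le8n\sqrt\delta+6\ln N . \]
Since $\ln\lambda-2\ge\frac12\ln\lambda\ge2$, the hypotheses imply
\[ \sum_iy_i\le4n\sqrt\delta+\frac{12\ln N}{\ln\lambda}\le\frac{\eps n}{16}+\frac{3\eps n}{16}. \]
Therefore $\sum_je_j\le n2^{-K}+2\sum_iy_i\le\eps n$, as required.
\end{proof}

\begin{remark}
The length in Theorem~\ref{thm:sep} is optimal up to a constant factor. Let each row give each codeword a common symbol with probability $\sqrt\delta$, and a private symbol otherwise, all independently. For $1/n\le\eps\le1/4$, a codeword receives the common symbol at least $3\eps n$ times with probability $\exp(-O(\eps n\ln(\eps^2/\delta)))$. If $n$ is below the stated bound by a large constant factor, then for large $N$ at least $\sqrt N$ codewords do so with high probability.
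\end{remark}

\subsection{Random Folding}

\begin{theorem}\label{thm:fold}
Let $0<\eps\le1$, and let $\cC_0$ be a $q$-ary code of length $n_0$, size $N$, relative distance $\delta_0$ and rate
\[ \frac{\log_qN}{n_0}\le\frac{\delta_0\eps}{5000\ln q}. \]
Let $t\ge24\ln(8/\eps)/\delta_0$ be a divisor of $n_0$. With probability at least $1-4/N$, a random $t$-wise folding of $\cC_0$ is $(1-\eps-1/L,L)$-average-radius list-decodable for every $L$. It has the same rate as $\cC_0$.
\end{theorem}
\begin{proof}
Folding is injective, so it preserves the rate. The claim is trivial if $n=n_0/t$ equals $1$. Otherwise split $[n]$ into sets $J_1$ and $J_2$, each of size at least $n/3$. The hypothesis on the rate says that $\ln N\le\delta_0\eps n_0/5000$.

Let $\cG$ be the event that every two codewords differ in at least $\delta_0n_0/6$ positions of $\bigcup_{j\in J_2}S_j$. This union is a uniformly random set of density at least $1/3$. By the Chernoff bound for sampling without replacement~\cite{Hoe63}, $\cG$ fails with probability at most $N^2e^{-\delta_0n_0/24}\le1/N$.

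Given any collection of blocks indexed by $J_1$, a further block is a uniformly random $t$-subset of the uncovered positions. At an outcome in $\cG$, any two codewords differ on at least a $\delta_0/6$ fraction of those positions. So the rows in $J_1$ are $\delta$-separating on $\cG$, with $\delta=e^{-\delta_0t/6}\le(\eps/8)^4$. In particular $\delta\le(\eps/64)^2$ and $\ln(\eps^2/\delta)\ge\delta_0t/12$, which gives
\[ \frac{128\ln N}{\eps\ln(\eps^2/\delta)}\le\frac{1536}{5000}\,n\le|J_1| . \]
By Theorem~\ref{thm:sep}, with probability at least $1-2/N$ we have $\sum_{j\in J_1}\pl_j(\Lambda)\le|J_1|(1+\eps|\Lambda|)$ for all $\Lambda$. The same holds for $J_2$, and we add the two bounds.
\end{proof}

\begin{remark}
The rate in Theorem~\ref{thm:fold} is optimal up to a constant factor, even if the partition is chosen with care. Take a binary code of constant rate and relative distance $1/4$ on $4\delta_0n_0$ positions, pad it with zeros, and regard it as a $q$-ary code. In any folding, some $\lfloor3\eps n\rfloor$ blocks contain at most $12\eps\delta_0n_0$ of these positions. Among any $N$ codewords, at least $N2^{-12\eps\delta_0n_0}$ then agree on all of those blocks.
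\end{remark}

\section{Open Questions}\label{sec:open}
Theorems~\ref{thm:main} and~\ref{thm:lower} answer Question~\ref{q:main} when the alphabet is unrestricted. We have not settled the following finer questions.
\begin{enumerate}
\item Can $\ln L$ in Proposition~\ref{prop:mod} be replaced by $\ln|\Sigma|$? This would contain the binary bound of~\cite{RW15} as a special case. By Remark~\ref{rem:long}, the answer is yes unless both $L$ and $n/D$ are superpolynomial in $|\Sigma|$.
\item Is the factor $\ln(2/\eps)$ in Corollary~\ref{cor:sample} necessary? Up to constant factors in $\eps$, it can be removed for constant $q$ by~\cite{Woo13}, and for $q\ge\eps^{-2}$ by Theorem~\ref{thm:sep}.
\end{enumerate}

\appendix

\section{Missing Proofs from Section~\ref{sec:gen}}\label{app:missing}

\subsection{Proof of Lemma~\ref{lem:reveal}}
Let $\mathbf c$ be a uniformly random element of $\Lambda$, so that $m_k$ is the distribution of $\mathbf c$ given $U_k$. We identify a function of $\Lambda$ with a partition of the support of $\Lambda$. Let $U_{-1}$ be the trivial partition. For $0\le k<K$, let $U_k$ minimize
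\[ H(U)-2^kI(\mathbf c;U) \]
over the finitely many refinements $U$ of $U_{k-1}$. Finally, let $U_K=\Lambda$.

For the first item, write $\Delta_k=H(U_k)-H(U_{k-1})$. Comparing $U_k$ with $U_{k-1}$ shows that
\[ 2^{-k}\Delta_k\le I(\mathbf c;U_k)-I(\mathbf c;U_{k-1})\qquad(k<K). \]
The right sides sum to at most $I(\mathbf c;\Lambda)=H(\mathbf c)-\ln L\le D$. Also $2^{-K}\Delta_K\le2^{-K}H(\Lambda)\le D$. Therefore $\sum_k2^{-k}H(U_k)\le2\sum_k2^{-k}\Delta_k\le4D$.

For the second item, fix a cell of $U_k$, of probability $\alpha$. Let $E$ be a subset of this cell with conditional probability $p>0$, and let $m_E$ be the distribution of $\mathbf c$ given $E$. Splitting $E$ off from the cell increases the entropy by at most $\alpha p\ln(e/p)$. It increases the mutual information by at least $\alpha p\KL(m_E\|m_k)$. By the minimality of $U_k$,
\[ \ln(e/p)\ge2^k\KL(m_E\|m_k)\ge2^k\varphi(m_E(S),m_k(S)). \]
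Take $E$ to be the part of the cell where $m_l(S)\ge y$, which we may assume is nonempty. This event is determined by $U_l$, so $m_E(S)=\EE[m_l(S)\mid E]\ge y$. The monotonicity of $\varphi$ gives the claimed bound on $p$. The lower tail is proved in the same way. \qed

\subsection{Proof of Lemma~\ref{lem:row}}
We first prove the bound with $q=|\Sigma|$. Put
\[ v_{a,k}=\sqrt{m_k(r^{-1}(a))},\qquad \xi_{a,k}=2^{k/2}(v_{a,k+1}-v_{a,k}),\qquad Q=\max_a\sum_{k<K}\xi_{a,k}^2, \]
so that $X=\max_av_{a,K}^2$. By Lemma~\ref{lem:reveal} and \eqref{eq:phi}, for $k<l\le K$ and $u>0$,
\[ \PR{2^k(v_{a,l}-v_{a,k})^2\ge u\mid U_k}\le2e^{1-u}. \]
Integrating this tail bound gives
\begin{equation}\label{eq:moments}
\EE\big[e^{\xi_{a,k}^2/2}\mid U_k\big]\le1+2e\le e^2,\qquad \EE\big[2^k(v_{a,K}-v_{a,k})^2\mid U_k\big]\le6 .
\end{equation}
Iterating the first inequality over $k$ and summing over $a$, we get $\EE e^{Q/2}\le qe^{2K}$. Note that $1/q\le X\le1$. Jensen's inequality for the measure with density $X/\EE X$ now gives
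\begin{equation}\label{eq:XQ}
\EE[XQ]\le2\,\EE X\cdot\ln\frac{\EE[Xe^{Q/2}]}{\EE X}\le4(K+\ln q)\,\EE X .
\end{equation}
We also have $2^{k/2}|v_{a,K}-v_{a,k}|\le\sum_{l=k}^{K-1}2^{-(l-k)/2}|\xi_{a,l}|$. By Young's convolution inequality, every $a$ satisfies
\begin{equation}\label{eq:young}
\sum_{k<K}2^k(v_{a,K}-v_{a,k})^2\le(1-2^{-1/2})^{-2}\,Q\le12Q .
\end{equation}

Let $a^*$ be a symbol attaining the plurality of $\Lambda$; it does not depend on $k$. For a given $k$, let $\Lambda'$ be a conditionally independent copy of $\Lambda$ given $U_k$, and mark its quantities with a prime. Since $X=v_{a^*,K}^2$ and $X'\ge(v'_{a^*,K})^2$,
\[ (X-X')_+^2\le4X(v_{a^*,K}-v'_{a^*,K})^2\le8X(v_{a^*,K}-v_{a^*,k})^2+8X(v'_{a^*,K}-v_{a^*,k})^2 . \]
The expectation of the left side is $\EE\Var(X\mid U_k)$. We bound the first term on the right by \eqref{eq:young}. For the second, we condition on $\Lambda$, which fixes $X$, $a^*$ and $U_k$, and we apply \eqref{eq:moments} to $\Lambda'$. This yields
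\[ \sum_{k<K}2^k\,\EE\Var(X\mid U_k)\le96\,\EE[XQ]+48K\,\EE X, \]
and \eqref{eq:XQ} completes this case.

Now let $q=4L^2$. Choose $h:\Sigma\to[q]$ uniformly at random, and put $X_h=\pl_{h\circ r}(\Lambda)/L$. For any fixed $\Lambda$ and $\Lambda'$, the map $h$ is injective on $r(\Lambda\cup\Lambda')$ with probability at least $1/2$. Hence $(X-X')_+^2\le2\,\EE_h(X_h-X'_h)_+^2$. By \eqref{eq:hash}, $\EE_hX_h\le X+1/(2L)\le2X$. The variables $U_k$ do not depend on the row, so we may apply the first case to each $h\circ r$ and average over $h$. \qed

\section{Missing details on the lower bound}\label{app:lower}
In this appendix we prove Theorem~\ref{thm:lower}. We write $x\asymp y$ if $x/y$ lies between positive constants that depend only on $\beta$.

\subsection{Preliminaries}
Let $\eta>0$ be the solution of $\eta\ln(1+\eta)\ln(2+\eta)=\kappa$. Considering $\eta\le1$ and $\eta>1$ separately shows that
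\begin{equation}\label{eq:eta}
\eta\asymp\sqrt\kappa+\frac{\kappa}{\ln^2(2+\kappa)} .
\end{equation}
Define
\begin{gather*}
\eta_0=\min\{\eta,1\},\qquad \psi=\eta\ln(1+\eta),\qquad u=1+\eta_0/20,\\
q=\big\lceil\sqrt{L\kappa}\,\big\rceil,\qquad G=\lceil4000\psi/\eta_0^2\rceil,\qquad T=\lfloor\ln q/\ln G\rfloor .
\end{gather*}
Then $\eta_0^2\asymp\min\{\kappa,1\}$, $\psi\ge\eta_0^2\ln2$, and both $\eta$ and $G$ are $O(1+\kappa)$. The ratios $q/(1+\kappa)$ and $L\eta_0^2/q$ are therefore $\Omega(L^{(1-\beta)/2})$. So for large $L$,
\begin{equation}\label{eq:params}
\max\{25,1+\eta,G\}\le q\le L,\qquad e^{-q/G}\le\frac{\eta_0}{100},\qquad \frac Lq\,\varphi(u,1)\ge\ln q,\qquad \frac{L\psi}q\ge2 .
\end{equation}
Moreover $\ln q\asymp\ln L$ and $\ln G\asymp\ln(2+\eta)$, so $T\ge1$ and $T\asymp\ln L/\ln(2+\eta)$.

\subsection{The Construction}
Let $P$ be a large integer. Below, $o(\cdot)$ refers to $P\to\infty$ with the parameters above held fixed. Set
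\[ N=\lceil e^{3P\psi/q}\rceil,\qquad n=PT, \]
and choose independent uniformly random \emph{base words} $w_1,\ldots,w_N\in[q]^P$.

The code $\cC_0$ has one coordinate for each $p\in[P]$ and each function $g:[q]\to[G]$. Write $A=g^{-1}(1)$. At this coordinate, codeword $c\in[N]$ has the symbol $w_c(p)$ if $w_c(p)\in A$, and a private symbol $*_c$ otherwise. Thus a random row is described by a uniform $p$ and a set $A$ that contains each symbol independently with probability $1/G$. By \eqref{eq:params}, $A$ is empty with probability at most $\eta_0/100$.

\begin{lemma}\label{lem:Esmall}
For large $P$, with probability at least $1-e^{-P}$ over the base words,
\[ \frac{nL}{2q}\le\cE\le\frac{nL}q\Big(1+\frac{\eta_0}{10}\Big). \]
\end{lemma}
\begin{proof}
Given that $A$ is nonempty, a random element of $A$ is uniform in $[q]$. This gives the lower bound for any base words.

For the upper bound, fix $\Lambda$ and let $L_{p,a}=|\{c\in\Lambda:w_c(p)=a\}|$. Put $\ex(\Lambda)=\sum_{p,a}(L_{p,a}-uL/q)_+$. For $S\subseteq[q]$, the sum $\sum_{a\in S}L_{p,a}$ is binomial with mean $|S|L/q$. By \eqref{eq:params},
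\[ \EE\,u^{\sum_{a\in S}(L_{p,a}-uL/q)}\le e^{-|S|L\varphi(u,1)/q}\le q^{-|S|}. \]
Summing over $S$ and multiplying over $p$ gives $\EE\,u^{\ex(\Lambda)}\le(1+1/q)^{qP}\le e^P$. We apply Markov's inequality and a union bound over at most $N^L$ lists. With probability at least $1-e^{-P}$, every $\Lambda$ satisfies
\[ \ex(\Lambda)\le\frac{L\ln N+2P}{\ln u}\le\frac{200PL\psi}{q\eta_0}. \]
Here we used $\ln N\le4P\psi/q$, $L\psi/q\ge2$ and $\ln u\ge\eta_0/40$.

Since $uL/q\ge1$, the plurality of $\Lambda$ in the row $(p,A)$ is at most $uL/q+\sum_{a\in A}(L_{p,a}-uL/q)_+$. Its expectation over the row is at most $uL/q+\ex(\Lambda)/(PG)\le(L/q)(1+\eta_0/10)$.
\end{proof}

\begin{lemma}\label{lem:Mlarge}
In expectation over both the base words and the rows, $\EE\cM\ge\frac{nL}q(1+\frac\eta4)-o(n)$.
\end{lemma}
\begin{proof}
Draw the rows $(p_j,A_j)$ first, and let $n_p$ be the number of $j$ with $p_j=p$. Call $p$ \emph{good} if $n_p\ge T$ and the sets $A_j$ of the first $T$ such rows have a common element $a_p$. For other $p$, put $a_p=1$.

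The variable $n_p$ is binomial with integer mean $T$, and such a mean is a median~\cite{KB80}. Also $qG^{-T}\ge1$, so $T$ independent sets have a common element with probability at least $1-1/e$. Hence each $p$ is good with probability at least $0.3$.

Define a received word $z$ by setting $z_j=a_p$ on the first $T$ rows of each good $p$. On every other row, let $z_j$ be any element of $A_j$, or any symbol if $A_j$ is empty. A codeword with base word $w$ agrees with $z$ in at least
\[ F(w)=|\{j:A_j\ne\emptyset,\ w(p_j)=z_j\}| \]
positions.

Let $\gamma=\eta/q$. Let $\pi$ be the product distribution on $[q]^P$ under which $w(p)$ equals $a_p$ with probability $\gamma$ and is uniform otherwise. Write $\bar F=\EE_\pi F$. Each row with $A_j\neq\emptyset$ contributes at least $(1-\gamma)/q$ to $\bar F$, and each of the first $T$ rows of a good $p$ contributes $\gamma$ more. Averaging over the rows and using $q\ge25$,
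\begin{equation}\label{eq:Fbar}
\EE\bar F\ge\frac nq\Big(\Big(1-\frac{\eta_0}{100}\Big)(1-\gamma)+0.3\eta\Big)\ge\frac nq\Big(1+\frac\eta4\Big).
\end{equation}
Also $\Var_\pi F\le V:=\sum_pn_p^2$, and $\EE V\le2PT^2$, so $\EE\sqrt V=o(n)$.

Each coordinate of $\pi$ has relative entropy
\[ \frac{\varphi(1+\eta-\gamma,1)+(q-1)\varphi(1-\gamma,1)}q\le\frac{\psi+q\gamma^2}q\le\frac{2\psi}q \]
from the uniform distribution, where the last step uses $q\ge1+\eta$. By the law of large numbers, for large $P$ we have $\ln(q^P\pi(w))\le2.5P\psi/q$ with $\pi$-probability at least $3/4$. The value of $P$ needed does not depend on the rows. By Chebyshev's inequality, $F\ge\bar F-2\sqrt V$ with $\pi$-probability at least $3/4$. So a uniformly random word satisfies $F\ge\bar F-2\sqrt V$ with probability at least $\frac12e^{-2.5P\psi/q}$.

There are $N\ge e^{3P\psi/q}$ independent base words. With probability $1-o(1)$, uniformly in the rows, at least $L$ of them satisfy this inequality, and then $\cM\ge L(\bar F-2\sqrt V)$. The lemma follows from \eqref{eq:Fbar}.
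\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Since $\cM\le nL$, the base words for which Lemma~\ref{lem:Esmall} fails contribute $o(n)$ to the expectation in Lemma~\ref{lem:Mlarge}. For every large $P$, we can therefore fix base words that satisfy the conclusion of Lemma~\ref{lem:Esmall} and have $\EE_f\cM\ge(nL/q)(1+\eta/5)$. For this code,
\[ \cE\asymp\frac{nL}q\qquad\text{and}\qquad\EE\cM-\cE\ge\frac{\eta nL}{10q}. \]

To reduce the alphabet, replace each coordinate by its compositions with all maps to $[L^4]$. By \eqref{eq:hash}, this does not decrease $\EE\cM$ or $\cE$, and it increases $\cE$ by at most $n/L$. Since $q\le L$ and $\eta=\Omega(L^{-1/2})$, this increase is at most $\eta_0nL/(20q)$ for large $L$. So the new code has $\cE\asymp nL/q$ and $\EE\cM-\cE=\Omega(\eta\cE)$.

Finally, $D\asymp P\psi/q$ for large $P$, and hence
\[ \frac Y\cE\asymp\frac{L(P\psi/q)\ln L}{PTL/q}=\frac{\psi\ln L}T\asymp\psi\ln(2+\eta)=\kappa . \]
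By \eqref{eq:eta}, $\eta\cE\asymp\sqrt{\cE Y}+Y/\ln^2(2+Y/\cE)$. This completes the proof. \qed

\end{document}
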